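# Free energy of a spin system with large coordination number: an expansion with exponentially small error

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, away from criticality, the loop expansion around mean field gives the free energy of an Ising ferromagnet to all orders in the inverse coordination number $1/q$, up to a term that counts weakly coupled domains. The result includes the ordered phase in zero field. It requires no lattice structure, regularity or spectral gap. For well-connected matrices, optimal truncation leaves an error $e^{-cq}$ per spin. In the ordered phase in zero field we also give a necessary and sufficient condition for the $1/q$ term to be correct. Finally, we find the exact leading error of the Gaussian $n$-vicinity approximation.

## 1. Introduction

Consider spins $s_i=\pm1$, $i\in V=\{1,\dots,N\}$, with the partition function
$$Z=\sum_{s}\exp\left(\tfrac12\, s\cdot Js+h\cdot s\right).$$
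The inverse temperature is included in $J$ and $h$. The matrix $J$ is symmetric with zero diagonal, and we write $J(S,T)=\sum_{i\in S,j\in T}J_{ij}$. Fix $L\ge1$ and $0<\delta<1$. A large coordination number $q$ means that
$$|J_{ij}|\le L/q,\qquad \sum_j|J_{ij}|\le L .$$
We assume $|h_i|\le L$ and treat three cases.

- **(a)** High temperature: $\sum_j|J_{ij}|\le1-\delta$ for all $i$, with arbitrary signs.
- **(b)** Ferromagnet in a field: $J_{ij}\ge0$ and $h_i\ge\delta$.
- **(c)** Ordered phase: $J_{ij}\ge0$, $h_i\ge0$, and $Jv\ge(1+\delta)v$ for some $v\in[\delta,1]^N$. Row sums at least $1+\delta$ suffice.

The positive constants $c,C,\delta_0$ depend only on $\delta$ and $L$.

Kryzhanovsky and Litinskii [1], [2] calculate $Z$ by replacing the energy distribution at each Hamming distance from the ground state by a Gaussian. This approximation comes with no rigorous error bound. We use instead the formal high-density expansion of Brout, Horwitz, Callen and Englert [3], and we bound its error.

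Let $m$ solve $m_i=\tanh u_i$, where $u=Jm+h$. In case (a) the solution is unique. In cases (b) and (c) we take the largest one, and then $u_i\ge m_i\ge\delta_0$ for some $\delta_0\le\delta$. In case (c) this holds because a small multiple of $v$ is a subsolution. Put
$$\kappa_k(i)=\tanh^{(k-1)}(u_i),\qquad D=\operatorname{diag}(1-m_i^2),\qquad G=(I-JD)^{-1}J.$$
The terms of the expansion are
$$F_0=\sum_i\ln(2\cosh u_i)-\tfrac12\,m\cdot Jm,\qquad F_1=-\tfrac12\ln\det(I-JD),$$
$$F_\ell=\sum_\Gamma\frac1{|\mathrm{Aut}\,\Gamma|}\sum_{(i_a)}\ \prod_{a}\kappa_{\deg a}(i_a)\prod_{ab\in E(\Gamma)}G_{i_ai_b},\qquad \ell\ge2. \tag{1}$$
Here $\Gamma$ runs over connected multigraphs with $\ell$ independent cycles and all degrees at least three. Loops are allowed, automorphisms act on half-edges, and each vertex label $i_a$ runs over $V$. For example,
$$F_2=\frac18\sum_i\kappa_4(i)G_{ii}^2+\sum_{i,j}\kappa_3(i)\kappa_3(j)\left(\frac18G_{ii}G_{ij}G_{jj}+\frac1{12}G_{ij}^3\right).$$

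In case (c), large weakly coupled domains can flip, and (1) does not see this. Put $\alpha=\delta^2/(16L)$. For $\Lambda\ge0$, let $M(\Lambda)$ be the largest $M$ for which $V$ splits into $M$ parts, each with at least $\alpha q$ sites, with total coupling between the parts at most $\Lambda(M-1)$. Set
$$R=\inf_{\Lambda\ge0}\left[M(\Lambda)+\frac Nq\,e^{-c\Lambda}\right]$$
in case (c), and $R=0$ in cases (a) and (b).

*Our main result is that, for every integer $p\ge0$ with $2p+2\le q$,*
$$\Big|\ln Z-\sum_{\ell=0}^pF_\ell\Big|\le C^{p+1}\left[N\Big(\frac{p+1}{q}\Big)^{p+1}+R\right]. \tag{2}$$

Let $\Lambda_*$ be the smallest value of $J(S,V\setminus S)$ when both sides have at least $\alpha q$ sites. If $\Lambda_*>0$, then $M(\Lambda_*/2)=1$. So $\Lambda_*\ge C(p+1)\ln q$ already gives the error $O_p(Nq^{-p-1}+1)$. Taking $p$ to be a small multiple of $\min(\Lambda_*,q,\ln N)$ gives
$$\frac1N\Big|\ln Z-\sum_{\ell=0}^pF_\ell\Big|\le C\,e^{-c\min(\Lambda_*,\,q,\,\ln N)}. \tag{3}$$
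In cases (a) and (b) the minimum can be replaced by $q$.

The domain term cannot be removed. *In case (c) with $h=0$, for every $\Lambda\ge0$,*
$$\ln Z-F_0-F_1\ge M(\Lambda)\ln\left(1+e^{-4\Lambda}\right)-CNq^{-5/3}. \tag{4}$$
*Consequently, along any sequence of such systems with $q\to\infty$, one has $\ln Z=F_0+F_1+o(N/q)$ if and only if $M(\Lambda)=o(N/q)$ for every fixed $\Lambda$.*

For comparison, the general mean-field bounds [4] give $\ln Z-F_0=O(N/\sqrt q)$. Deb and Mukherjee [5] obtained $O(N/q)$ for regular graphs, assuming a spectral gap in the ordered phase. Since $R\le CN/q$, the case $p=0$ of (2) removes that assumption. Yi [6] proved the one-loop formula and gave an exponentially accurate scheme for dense matrices ($q\asymp N$) of arbitrary signs, in zero field and with largest eigenvalue below one. In the ordered phase, the detailed results known to us use lattice geometry. They include the limit $d\to\infty$ on $\mathbb Z^d$ [7], contour expansions on $\mathbb Z^d$ when the row sums exceed a multiple of $\ln d$ [8], and contour expansions for Kac interactions [9]. The principal new case here is (c).

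## 2. The Main Estimate

Put $x=s-m$ and $y=Jx$. For $0\le t\le1$ let $Z_t=\mathbb E\,e^{t\,x\cdot Jx/2}$, where under $\mathbb E$ the spins are independent with means $m_i$. Then
$$\ln Z=F_0+\ln Z_1,\qquad \frac{d}{dt}\ln Z_t=\frac12\langle x\cdot Jx\rangle_t .$$
The average $\langle\cdot\rangle_t$ belongs to the Ising model with couplings $tJ$ and fields $h^t=th+(1-t)u$. Its local fields are
$$\varphi_i=h_i^t+t(Js)_i=u_i+ty_i.$$
Given the other spins, $x_i$ has mean $g_i(ty_i)$, where $g_i(z)=\tanh(u_i+z)-m_i$.

Let $F_\ell(t)$, $\ell\ge1$, denote (1) with $tJ$ in place of $J$ and the same $u$. In cases (b) and (c) put $\psi(t)=\sum_i\Pr_t(\varphi_i<\eta)$, where the constant $\eta\in(0,\delta_0/4]$ is fixed in Section 3. In case (a) put $\psi=0$. With $P=2p+2\le q$, this section proves
$$\Big|\frac d{dt}\ln Z_t-\sum_{\ell=1}^pF_\ell'(t)\Big|\le C^P\left[N(P/q)^{P/2}+\psi(t)\right]. \tag{5}$$

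We first bound the moments of $y$. Write
$$y_i=\sum_jJ_{ij}g_j(ty_j)+\xi_i,\qquad \xi_i=\sum_jJ_{ij}\big(x_j-g_j(ty_j)\big). \tag{6}$$
We estimate $\xi_i$ by Chatterjee's argument [10]. One spin flip changes $\xi_i$ by at most $\omega=4L^2/q$. The variable $x_j-g_j(ty_j)$ is orthogonal to every function that does not depend on $s_j$. In its product with $\xi_i^{P-1}$ we may therefore subtract the value of $\xi_i^{P-1}$ at $s_j=1$. This gives
$$\|\xi_i\|_P^P\le2LP\omega\,(\|\xi_i\|_P+\omega)^{P-2}.$$
Either $\|\xi_i\|_P\le P\omega$ or $\|\xi_i\|_P^2\le2eLP\omega$. In both cases $\|\xi_i\|_P\le C\sqrt{P/q}$.

In cases (b) and (c) we have $u_j\in[\delta_0,2L]$. Strict concavity of $\tanh$ on $[0,\infty)$ gives a constant $\gamma>0$ such that
$$D_{jj}\le(1-\gamma)\frac{m_j}{u_j},\qquad |g_j(ty_j)|\le(1-\gamma)\frac{m_j}{u_j}|y_j|+2\cdot\mathbf 1\{\varphi_j<\eta\}.$$
The matrix $Q_{ij}=J_{ij}m_j/u_i$ is substochastic, because $Jm\le u$. It is reversible for the weights $m_iu_i$, so it is a contraction of $\ell^P$ with these weights. By (6), the vector $z_i=|y_i|/u_i$ satisfies
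$$z\le(1-\gamma)Qz+CQ\,\mathbf 1\{\varphi<\eta\}+C|\xi|.$$
Taking the weighted $L^P$ norm over sites and configurations, we obtain
$$\sum_i\langle y_i^P\rangle_t\le C^P\left[N(P/q)^{P/2}+\psi(t)\right]. \tag{7}$$
In case (a), (7) follows directly from (6), because $|g_j(z)|\le|z|$ and the matrix $(|J_{ij}|)$ has $\ell^P$ norm at most $1-\delta$.

In cases (b) and (c) we also have $JDu\le(1-\gamma)u$. Hence, in all three cases, the symmetric matrix $G^t=\sum_{k\ge0}(tJD)^kJ$ satisfies
$$|G^t_{ij}|\le C/q,\qquad\sum_j|G^t_{ij}|\le C. \tag{8}$$
Summing along a spanning tree shows that $F_\ell=O_\ell(Nq^{-\ell})$.

Next we integrate by parts repeatedly, in the spirit of [11]. A random variable $X$ with cumulants $\kappa_k$ satisfies
$$\mathbb E\,Xf(X)=\sum_{k\ge0}\frac{\kappa_{k+1}}{k!}\,\mathbb E f^{(k)}(X)$$
for every polynomial $f$. The conditional cumulants of $x_i$ are $g_i^{(k)}(ty_i)$, $k\ge0$. Apply this identity to $Y=\prod_\beta y_{a_\beta}$, multiply by $J_{ai}$ and sum over $i$. Moving the linear part of $g_i$ to the left and inverting $I-tJD$ gives
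$$\langle y_aY\rangle_t=\sum_iG^t_{ai}\Big\langle\big(g_i(ty_i)-tD_{ii}y_i\big)Y+\sum_{B\ne\varnothing}g_i^{(|B|)}(ty_i)\prod_{\beta\in B}J_{ia_\beta}\prod_{\beta\notin B}y_{a_\beta}\Big\rangle_t. \tag{9}$$

We record the resulting terms as connected diagrams whose vertex labels are summed over $V$. A factor $y_i$ is a *leg* at the vertex $i$. A diagram with $\ell$ cycles and $n$ legs has *order* $w=2\ell+n$.

Start from $\langle x\cdot Jx\rangle_t=\sum_i\langle y_i\,g_i(ty_i)\rangle_t$ and expand $g_i$ by Taylor's formula, with the remainder at order $P$. In every diagram with $w<P$ and $n\ge1$, select a leg by a fixed rule and apply (9). This adds a vertex joined by a $G^t$-edge and turns $k=|B|$ other legs into $J$-edges. Taylor expansion at the new vertex adds $r$ legs, with $r\ge2$ if $k=0$. Thus $\ell$ increases by $k$, and $w$ increases by $k+r-1\ge0$.

We take the Taylor remainder at the first $r$ for which $w\ge P$, and we do not expand such terms further. They have $P\le w\le2P$ and $n\le P$. Each step increases $w$ or $\ell$, so there are at most $2P$ steps, and the sum of all $k+r$ is at most $4P$. Hence there are at most $C^P$ sequences of pairs $(k,r)$. The procedure ends with
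$$\langle x\cdot Jx\rangle_t=\sum_{\ell=1}^pA_\ell(t)+\mathcal E(t), \tag{10}$$
where $A_\ell$ collects the legless diagrams with $\ell$ cycles and $\mathcal E$ collects the terms with $w\ge P$.

To bound $\mathcal E$, put $\rho^P=N^{-1}\sum_i\langle y_i^P\rangle_t+(P/q)^{P/2}$. Then $\sqrt{P/q}\le\rho\le2L+1$. Cauchy's estimate gives $|\tanh^{(j)}|\le2^jj!$ on the real axis. So a Taylor coefficient or remainder coefficient at a step $(k,r)$ is at most $4^{k+r}k!$. There are at most $P^k/k!$ choices of $B$.

The $G^t$-edges form a spanning tree, and each of the other $\ell$ edges is at most $L/q$ in absolute value. Bound the product of the $n$ legs by the average of their $n$-th absolute powers, and sum along the tree using (8). Each sequence of steps then contributes at most
$$C^PN(P/q)^\ell\rho^n\le C^PN\rho^{w}.$$
Therefore $|\mathcal E|\le C^PN\rho^P$, which by (7) has the size claimed in (5).

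It remains to show that $A_\ell=2F_\ell'$. By the linked-cluster theorem [3], the Taylor series of $\ln Z_t$ is the sum over all connected multigraphs with at least one edge, with edge factors $tJ$, the cumulants of $x_i$ as vertex factors, and weight $1/|\mathrm{Aut}|$. Vertices of degree one vanish because $\mathbb E x_i=0$. Summing the chains of vertices of degree two turns the graphs with $\ell$ cycles into $F_\ell(t)$.

Now replace each site by $\nu$ copies, with couplings $J_{ij}/\nu$ and the same $u$. This standard way of counting loops multiplies both $F_\ell$ and $A_\ell$ by $\nu^{1-\ell}$. Let $X_j$ be $\nu^{-1/2}$ times the sum of the copies of $x_j$. The Boltzmann factor becomes $e^{tX\cdot JX/2}$, and a leg becomes $\nu^{-1/2}(JX)_i$. Every moment of $X$ under $\mathbb E$ is bounded uniformly in $\nu$.

A diagram of order $w$ therefore has Taylor coefficients in $t$ of size $O(\nu^{1-w/2})$. Each Taylor coefficient of $\mathcal E$ comes from finitely many diagrams with $w\ge P$, so it is $O(\nu^{-p})$. Comparing powers of $\nu$ in (10) gives $A_\ell=2F_\ell'$ as power series for $\ell\le p$. By (8) both sides are analytic on $[0,1]$. This proves (5).

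## 3. The Ordered Phase

We now show that, in cases (b) and (c),
$$\psi(t)\le CNe^{-c(1-t)q},\qquad\int_0^1\psi(t)\,dt\le C\left(Ne^{-cq}+R\right). \tag{11}$$
Since $e^{-cq}\le\big((p+1)/(cq)\big)^{p+1}$, integration of (5) then gives (2). We may assume that $q$ is large, because otherwise (11) is trivial.

The Griffiths inequalities [12] imply that in a ferromagnet with nonnegative fields $\langle s_is_j\rangle\ge0$, and that $\langle s_j\rangle$ is at least the hyperbolic tangent of the field at $j$. Suppose the fields are at least $2\lambda$ on a set $B$. Spins frozen to $+1$ count as having infinite field. For $0\le a_j\le1$, differentiating the logarithm in the strength of the tilt gives
$$\Big\langle\exp\Big(-\lambda\sum_{j\in B}a_js_j\Big)\Big\rangle\le\exp\Big(-\lambda\tanh\lambda\sum_{j\in B}a_j\Big). \tag{12}$$

Take $a_j=qtJ_{ij}/L$ and $\eta=\frac14\delta_0\tanh\lambda$. Note that $h_i^t+tJ(i,V)\ge u_i\ge\delta_0$. By Markov's inequality, except with probability $e^{-\lambda\eta q/L}$,
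$$\varphi_i\ge h_i^t+tJ(i,B)\tanh\lambda-\eta-J(i,V\setminus B)\ge3\eta-2J(i,V\setminus B).$$
At most $L|V\setminus B|/\eta$ sites have $J(i,V\setminus B)>\eta$. So for constant $\lambda$, any such ferromagnet satisfies
$$\sum_i\Pr(\varphi_i<\eta)\le Ne^{-cq}+C|V\setminus B|. \tag{13}$$

In case (b) we take $2\lambda=\delta_0$ and $B=V$, and (11) follows. In case (c) put $\varepsilon=\delta/20$ and $2\lambda=\varepsilon\min(\delta_0,a/4)$, where $a$ is the constant in (15) below. For $t\le1-\varepsilon$ we can again take $B=V$, because $h_i^t\ge(1-t)\delta_0$.

For $t>1-\varepsilon$ the field may be too weak, and we generate one from the couplings. Represent the fields by bonds to an extra spin $s_0=1$. Apply the Edwards–Sokal construction [13] to only the fraction $1-\varepsilon$ of each interaction. That is, put $K_{ij}=(1-\varepsilon)tJ_{ij}$ and $K_{0i}=(1-\varepsilon)h_i^t$, and open each bond with equal end spins with probability $1-e^{-2K}$.

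Let $A$ be the set of sites connected to $0$. Given $A$, the spins in $A$ equal $+1$. The others form a ferromagnet with fields $\varepsilon\big(h_j^t+tJ(j,A)\big)$. Applying (13) conditionally gives
$$\psi(t)\le Ne^{-cq}+C\,\mathbb E\,\#\{j:\ J(j,A)<a/2\}. \tag{14}$$
Here and below $\mathbb E$ refers to the random bonds.

Given all other bonds, the odds that a bond is open equal $e^{2K}-1$ times the probability that its end spins agree when it is closed. That probability is at least $1/2$ by Griffiths. So the bond is open with conditional probability at least $\tanh K\ge1-e^{-K}$.

The count in (14) decreases when bonds are added. We may therefore replace the bonds by independent Poisson bonds of smaller intensity. We use three layers inside $V$, with intensities $(1-4\varepsilon)J_{ij}$, $\varepsilon J_{ij}$ and $\varepsilon J_{ij}$, and bonds to $0$ with intensity $(1-t)\delta_0/2$. Growing clusters first and merging them afterwards is the sprinkling method [14].

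*The first layer.* Let $n=\lceil\alpha q\rceil\le2\alpha q$, and let $W$ be the union of the first-layer clusters with at least $n$ sites. We claim that $\Pr(S\cap W=\varnothing)\le e^{-cn}$ whenever $|S|\ge n$.

Explore the clusters of the sites of $S$ one after another. A step processes one discovered site $j$ and reveals its bonds to the undiscovered sites. Its increment $\Delta$ is the sum of $v_k$ over the newly found sites, minus $v_j$. Each bond is open with probability $p_{jk}\ge(1-5\varepsilon)J_{jk}$. While fewer than $2n$ sites are discovered,
$$\sum_{k\text{ undiscovered}}p_{jk}v_k\ge(1+\delta/2)v_j-2nL/q\ge(1+\delta/4)v_j .$$
With $\zeta=\delta/10$, the conditional mean of $e^{-\zeta\Delta}$ is then at most
$$\exp\big[\zeta v_j-\zeta(1-\zeta)(1+\delta/4)v_j\big]\le e^{-c}.$$

If $S\cap W=\varnothing$, some cluster is completed when the total number of discovered sites lies in $[n,2n)$. By then at least $n$ steps have been made. The increments sum to minus the total $v$-weight of the starting sites, which is negative. The maximal inequality for the stopped supermartingale $\exp(-\zeta\sum\Delta+c\cdot\#\text{steps})$ proves the claim.

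Now fix $i$ and form $S$ at random, including each $j$ independently with probability $qJ_{ij}/(2L)\le1/2$. The mean of $|S|$ is at least $\delta q/(2L)\ge4n$, so $|S|<n$ has probability at most $e^{-cq}$. Given $W$, the set $S$ misses $W$ with probability at least $e^{-qJ(i,W)/L}$. Hence $\mathbb E\,e^{-qJ(i,W)/L}\le2e^{-cq}$. For a small constant $a>0$ this gives
$$\Pr\big(J(i,W)<a\big)\le2e^{-cq}. \tag{15}$$
Call the sites with $J(i,W)<a$ *poor*, and let $N'$ be their number.

*The second layer.* Condition on the first layer. Let $k\le N/(\alpha q)$ be the number of clusters in $W$. If $k\ge1$, we extend these clusters to a partition $V_1,\dots,V_k$ of $V$.

A site $i\notin W$ that is not poor sends a Poisson number of second-layer bonds to $W$, with mean at least $\varepsilon a$ and with independent endpoints. Draw the first endpoint in advance and assign $i$ to its cluster. Call $i$ *attached* if the Poisson number is nonzero. Given the assignment, these events are independent, and each has probability at least $1-e^{-\varepsilon a}$. Sites of $W$ count as attached. Poor sites outside $W$ are assigned arbitrarily and are not attached. Let $\chi_i$ be the indicator that $i$ is attached.

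*The third layer.* Connectivity in the three layers together divides $W$ into $k'$ classes. Let $U$ be a union of parts. If $U\cap W$ is a union of classes, no third-layer bond joins attached sites across $U$. Given the first layer and the assignment, this has probability at most
$$\mathbb E\exp\Big(-\varepsilon\sum_{i\in U,\,j\notin U}J_{ij}\chi_i\chi_j\Big)\le\exp\big[-cJ(U,V\setminus U)+cLN'\big].$$
To see this, average first over $i\in U$ and then over $j\notin U$. Each time use $\mathbb E e^{-z\chi_i}\le e^{-cz}$, valid for $0\le z\le L$ and non-poor $i$. Summing over $U$ gives
$$\mathbb E\,2^{k'}\le e^{cLN'}\sum_Ue^{-cJ(U,V\setminus U)}. \tag{16}$$

We bound the last sum by random contraction, as in network reliability [15]. Join each pair of parts $V_b,V_{b'}$ at rate $J(V_b,V_{b'})$, and let $r$ be the number of components at time $c$. The sum in (16) is exactly the mean of $2^r$.

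While there are $r>M(\Lambda)$ components, the definition of $M(\Lambda)$ shows that mergers occur at a rate exceeding $\Lambda(r-1)\ge\Lambda(r-M(\Lambda))$. So $r-M(\Lambda)$ is dominated by a binomial variable with parameters $k$ and $e^{-c\Lambda}$. The sum is therefore at most $2^{M(\Lambda)}(1+e^{-c\Lambda})^k$. Apply Jensen's inequality in (16), remove the conditioning and use (15). This gives
$$\mathbb E\,k'\le C\left(Ne^{-cq}+R\right).$$

Finally, a class $\mathcal C$ has no bond to $0$ with probability $e^{-(1-t)\delta_0|\mathcal C|/2}$. Hence
$$\mathbb E|W\setminus A|\le\mathbb E\sum_{\mathcal C}|\mathcal C|\,e^{-(1-t)\delta_0|\mathcal C|/2}.$$
The right side is at most $Ne^{-c(1-t)q}$. The three layers do not depend on $t$, so its integral over $t$ is at most $2\,\mathbb Ek'/\delta_0$. A site counted in (14) is poor or has $J(j,W\setminus A)\ge a/2$. There are at most $N'+2L|W\setminus A|/a$ such sites. This proves (11), and with it (2).

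We turn to the lower bound (4), where $h=0$ and we may again assume that $q$ is large. By the Gibbs variational principle, $\ln Z$ is at least the entropy plus the mean of $\frac12 s\cdot Js$ for any distribution. For $\langle\cdot\rangle_t$ this functional equals
$$F_0+\ln Z_t+(1-t)\frac d{dt}\ln Z_t .$$
Take $t=1-q^{-1/3}$. By (5) with $p=1$ and (11), the derivative of $\ln Z_t$ equals $F_1'+O(N/q^2)$ throughout $[0,t]$. By (8), $F_1''=\frac12\operatorname{Tr}(G^tD)^2=O(N/q)$. So the functional equals $F_0+F_1+O(Nq^{-5/3})$.

Take a partition that realizes $M=M(\Lambda)$, and flip each part independently with probability $\pi$. The mean of $\frac12s\cdot Js$ drops by at most $4\pi\Lambda M$. Before the flips, each part has positive magnetization except with probability $e^{-cq^{1/3}}$, by (12) with $2\lambda=\delta_0q^{-1/3}$. Each flip can thus be read off from the new configuration with this error probability.

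By Fano's inequality, the entropy grows by at least $M\big(H(\pi)-Ce^{-cq^{1/3}}\big)$, where $H$ is the binary entropy. Since $\max_\pi[H(\pi)-4\Lambda\pi]=\ln(1+e^{-4\Lambda})$, we obtain (4). The criterion stated after (4) follows from (4) and from (2) with $p=1$.

## 4. The Ising Model on a Hypercube and Other Regular Graphs

Let $J=bT$, where $T$ is the adjacency matrix of a $q$-regular graph divided by $q$, and let $h\ge0$ be uniform. In the notation of [1], $b=q\bar\beta$. Cases (a)–(c) cover all $b,h\le L$ with $|b-1|+h\ge2\delta$. Put $\theta=b(1-m^2)$ and $\tau_k=N^{-1}\operatorname{Tr}T^k$. Then $\tau_2=1/q$ and
$$F_1/N=\Phi(\theta),\qquad\Phi(\theta)=\sum_{k\ge2}\frac{\tau_k\theta^k}{2k}.$$
We let $N\to\infty$ at fixed $q$, along a subsequence if necessary, and write $f=\lim N^{-1}\ln Z$ and $f_0=F_0/N$.

For the periodic hypercubic lattice of side $n$ we have $q=2d$. By [16], a set with $|S|\le N/2$ has at least $\min_{1\le r\le d}2r|S|^{1-1/r}n^{d/r-1}$ boundary edges. For large $n$ and $b>1$ this gives $\Lambda_*\ge cq$. So (3) determines $f$ up to $Ce^{-cd}$ at every $(b,h)\ne(1,0)$.

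For the Kac model in fixed dimension $d\ge1$, let all sites within sup-distance $2n$ interact, and tile the torus by cubes of side $n$. If $S$ has a majority in one cube but not in a neighbouring cube, the cut has at least $n^{2d}/4$ edges. Otherwise one side of the cut fills at most half of every cube, and each of its sites meets at least $n^d/2$ cut edges. Again $\Lambda_*\ge cq$, now with $c$ depending on $d$, and the error is $Ce^{-cq}$.

Connectedness and symmetry alone are not enough. The Cartesian product of the complete graph $K_{q-1}$ with a cycle has $M(2b)\ge N/q$. By (4), for $b>1$ and $h=0$ the expansion is then wrong already at order $1/q$.

For $q>b$ the Gaussian approximation of [1] reads
$$f_G=\max_{|\mu|\le1}\left[H\Big(\frac{1+\mu}2\Big)+\frac{b\mu^2}2+h\mu+\frac{b^2(1-\mu^2)^2}{4q}\right].$$
Expanding around $\mu=m$ gives
$$f_G=f_0+\frac{\theta^2}{4q}+\frac{bm^2\theta^3}{2(1-\theta)q^2}+O(q^{-3}).$$
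If $\Lambda_*\ge C\ln q$ in case (c), then (2) yields
$$f-f_G=\sum_{k\ge3}\frac{\tau_k\theta^k}{2k}+O(q^{-2}).$$
Here $\tau_k\ge0$, $\tau_3^2\le\tau_4/q$, and $\tau_k\le\tau_4$ for $k\ge4$. So for $b>0$ the Gaussian approximation is correct at order $1/q$ exactly when $q\tau_4\to0$. This fails for Kac interactions, where $\tau_4\ge c/q$.

On the hypercubic lattice $\Phi(\theta)=\theta^2/(4q)+3\theta^4/(8q^2)+O(q^{-3})$. Up to $O(q^{-2})$, the entry $G_{ij}$ equals $b\theta/q$ for $i=j$, equals $b/q$ for neighbours, and vanishes otherwise. The rows of $G$ sum to $b/(1-\theta)$. With $\kappa_3=-2m(1-m^2)$ and $\kappa_4=-2(1-m^2)(1-3m^2)$ we find
$$\frac{q^2F_2}{N}=-\frac{\theta^4}4+\frac{bm^2\theta^3}{2(1-\theta)}+\frac{bm^2\theta^2}3+O(q^{-1}).$$
By (2) with $p=2$, on both sides of the transition,
$$f-f_G=\frac1{q^2}\left(\frac{\theta^4}8+\frac{bm^2\theta^2}3\right)+O(q^{-3}). \tag{17}$$
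This agrees with the formal expansion of Georges and Yedidia [17].

A weaker statement holds at the critical point. Suppose that the graphs satisfy $\Lambda_*\ge cq$ in case (c), and that $\tau_k\le K/(q\sqrt k)$ for a fixed $K$. Standard random-walk estimates give the latter for both lattices above. Then
$$f=f_0+\Phi(\theta)+o(1/q)\quad\text{uniformly in }0\le b,h\le L. \tag{18}$$

By (2), only the region $|b-1|\le\delta$, $h\le\delta$ needs attention. The Kearns–Saul inequality [18] states that $\mathbb E e^{zx_i}\le e^{z^2m/(2u)}$ for a spin of mean $m$. Since $x\cdot Jx$ is affine in each $x_i$, we can replace the spins one at a time by Gaussians of variance $m/u$. This gives $f-f_0\le\Phi(bm/u)\le\Phi(1)$ for $h>0$, and by continuity for $h=0$.

Thompson's bound $\langle s_i\rangle\le m$ [19] shows that $f-f_0$ is nonincreasing in $h$. Case (b) therefore gives $f-f_0\ge\Phi(\theta|_{h=\delta})-O_\delta(q^{-2})$. As $\delta\to0$, we have $\theta\to1$ throughout the region. Moreover $q[\Phi(1)-\Phi(\theta)]\to0$ uniformly in $q$. This proves (18).

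The estimate (18) does not locate the shift of the critical temperature. Frustrated matrices at low temperature also remain outside the method.
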